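\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks[1]
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\tE}{\widetilde{\mathbb E}}
\newcommand{\PP}{\mathbb P}
\newcommand{\I}{\mathcal I}
\newcommand{\K}{\mathcal K}
\newcommand{\R}{\mathcal R}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{Log-concavity and real zeros of Kazhdan--Lusztig\\ polynomials of paving matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that, with at most finitely many exceptions, the Kazhdan--Lusztig
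polynomial of a loopless paving matroid is unimodal and satisfies the
log-concavity inequality at every index other than two. We also give an
explicit condition on the hyperplanes under which all its zeros are real.
Neither the exceptional index nor the order of magnitude of this condition
can be removed without ruling out asymptotic Steiner systems on $n$ points
with blocks of size about $\sqrt n$.
\end{abstract}

\section{Introduction}
The Kazhdan--Lusztig polynomial of a matroid was defined by Elias, Proudfoot
and Wakefield~\cite{EPW}, who expected its coefficients to be nonnegative and
log-concave. Gedeon, Proudfoot and Young~\cite{GPY} conjectured that its
zeros are real. Nonnegativity is now a theorem of Braden, Huh, Matherne,
Proudfoot and Wang~\cite{BHMPW}, but the examples of Cheng and Liu~\cite{CL}
show that even unimodality can fail. We study these properties for paving
matroids.

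A matroid of rank $d$ is \emph{paving} if all its $(d-1)$-subsets are
independent, and \emph{sparse paving} if in addition no hyperplane has more
than $d$ elements. For the uniform matroid $U_{m,d}$ of rank $d$ and corank
$m$, real-rootedness was proved for $m=1$ in~\cite{GPY} and for $m\le15$
in~\cite{GLXYZ}, and log-concavity for all $m$ in~\cite{XZlc}. Xie and
Z.-R.~Zhang~\cite{XZ} proved unimodality for sparse paving matroids, and
P.~B.~Zhang~\cite{Zhang} then proved real-rootedness for the same class.

For arbitrary paving matroids, Ferroni, Nasr and Vecchi~\cite{FNV} expressed
the polynomial in terms of the hyperplane sizes, but we know of no earlier
unimodality or real-rootedness theorem for this class. In the sparse case there is one correction term,
controlled by one packing bound. In general the corrections can cancel the
uniform term to leading order, and in rank three nonnegativity is already the
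de Bruijn--Erd\H os theorem~\cite{dBE}.

Recall that the polynomials $P_M(t)$ of loopless matroids are characterized by
$P_M=1$ in rank zero, $\deg P_M<\frac12\rk M$ in positive rank, and
\[
t^{\rk M}P_M(t^{-1})=\sum_{F\text{ flat}}\chi_{M|F}(t)P_{M/F}(t).
\]
Below, $M$ is a loopless paving matroid of rank $d$ on $n=m+d$ elements, and
$P_M(t)=\sum_ic_it^i$. For $d\ge3$ put
\[
\nu(M)=\frac{\sum_H\binom{|H|}{d-3}}{(d-2)\binom n{d-2}},
\]
where $H$ runs over the hyperplanes. This is the average ratio of lines to
points in the rank-three contractions of $M$. Hence $\nu(M)\ge1$
by~\cite{dBE}. For a uniform matroid it equals $(m+2)/2$.

\begin{theo}\label{thm:lc}
There are absolute constants $n_0$ and $\nu_0$ with the following property.
If $n\ge n_0$, then $P_M(t)$ is unimodal and
\[
c_i^2\ge c_{i-1}c_{i+1}\qquad\text{for all }i\ge1,\ i\ne2.
\]
The inequality also holds for $i=2$ if $d\le6$ or $\nu(M)\ge\nu_0$.
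\end{theo}

No restriction is placed on the rank, the corank or the hyperplanes in the
first assertion. Our second result has no threshold on $n$.

\begin{theo}\label{thm:rr}
Let $d\ge7$. If $\nu(M)\ge20(d-1)$, or if $M$ has at least $5\binom n{d-2}$
hyperplanes of size $d-1$, then all zeros of $P_M(t)$ are real and negative.
\end{theo}

The first condition holds whenever $(|H|-d+2)(|H|-d+3)\le(m+2)/(20(d-1))$ for
all $H$. In fixed rank it therefore allows hyperplanes of size up to a
constant times $\sqrt n$. Corollary~\ref{cor:real} applies it to matroids
representable over $\mathbb R$.

One would like to prove real-rootedness for every paving matroid. We neither
prove nor disprove this, but we show that it is tied to a question about
designs. Call $(d,\rho)$ \emph{attainable} if there is a sequence of families
of $h$-subsets of $n$-sets, with $n\to\infty$ and $n/h^2\to\rho$, such that
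every $(d-1)$-subset lies in at most one member and only $o(n^{d-2})$ of them
lie in none. Projective and inversive planes attain $(3,1)$ and $(4,1)$. The
classical bounds for Steiner systems~\cite{Tits,Cameron} only force
$\rho\ge1$, and we do not know whether any pair with $d\ge5$ is attainable.

\begin{theo}\label{thm:obs}
There are absolute constants $c>0$ and $d_0$ with the following property.
Suppose that $d\ge d_0$, that $1\le\rho\le cd$, and that $(d,\rho)$ is
attainable. Then there are arbitrarily large paving matroids of rank $d$, with
$\nu(M)\ge\rho$, for which $P_M(t)$ has nonreal zeros. If $\rho\le11/10$,
there are arbitrarily large ones with $c_2^2<c_1c_3$.
\end{theo}

Thus removing the exception $i=2$ from Theorem~\ref{thm:lc}, or replacing
$20(d-1)$ by $o(d)$ in Theorem~\ref{thm:rr}, would prove a nonexistence
theorem for such designs. Two other limitations remain. We do not compute
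$n_0$. Also, the hypotheses of Theorem~\ref{thm:rr} force $m+2\ge5(d-1)$, so
that theorem complements the result of~\cite{Zhang} and does not contain it.

The proofs start from a formula in which each hyperplane contributes a uniform
polynomial of rank $d-2$ with a positive sign. A single negative term remains,
and we absorb it by counting hyperplanes. The coefficient recurrences we use
are those of~\cite{XZ}. Building real-rooted polynomials from Chebyshev
polynomials follows~\cite{GLXYZ,Zhang}, and testing signs at the zeros of one
comparison polynomial follows~\cite{Zhang}. Our comparison polynomial is
different, and we argue by induction on the rank. No computer calculation is
needed.

Section~\ref{sec:formulas} collects the formulas and Section~\ref{sec:count}
the counting inequalities. Theorems~\ref{thm:lc}, \ref{thm:rr}
and~\ref{thm:obs} are proved in Sections~\ref{sec:lc}, \ref{sec:rr}
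and~\ref{sec:obs}.

\section{Coefficient formulas and recurrences}\label{sec:formulas}
Throughout, $N=d-1$ and $D=\lfloor N/2\rfloor$. The letter $x$ denotes a
coefficient index, and $y=d-x$. We write $P_{m,d}=P_{U_{m,d}}$ and
$\theta=t\,\frac{d}{dt}$. For a rational function $g$, the operator $g(\theta)$
multiplies the coefficient of $t^x$ by $g(x)$. Put
\[
L_N(t)=\sum_{1\le x\le N/2}\frac{t^x}{x!\,(x-1)!\,(N-2x)!},
\]
\[
\psi_k(x)=\frac{x(x-1)}{(x+k-1)(x+k)},\qquad
\sigma_m(x)=\frac{m(m+1)}{(x+m-1)(x+m)},
\]
with $\psi_0=1$ and $\sigma_{-1}=\sigma_0=0$. Comparison of coefficients gives
\begin{equation}\label{eq:L}
(N-2\theta)L_N=L_{N-1},\qquad
t\,g(\theta)L_{N-2}=\theta(\theta-1)g(\theta-1)L_N.
\end{equation}

\subsection{Uniform matroids}
Let $u(m,d,x)=[t^x]P_{m,d}$. For $m\ge1$ and $1\le x\le D$, the formula
of~\cite{GLXYZ} and its consequences in~\cite[Lemmas~2.2 and~2.3]{XZ} give
\begin{align}
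(n-x)u(m,d,x)&=n\,u(m-1,d,x)+\frac{n!\,[t^x]L_N}{(m-1)!\,y\,(x+m-1)(x+m)},
\label{eq:recm}\\
(n-x)u(m,d,x)&=n\,u(m,d-1,x)+\frac{n!\,[t^x]L_N}{(m-1)!\,y(y-1)(x+m)}.
\label{eq:recd}
\end{align}
In particular,
\[
A(t)=\sum_xA_xt^x:=tP_{1,d-2}(t)=\frac{N!}{(d-\theta)(N-\theta)}L_N.
\]

\begin{lem}\label{lem:identities}
For $m\ge1$ and $d\ge3$,
\begin{align}
tP_{m+1,d-2}&=tP_{m,d-1}+\frac{(n-2)!}{m!}(\psi_m-\psi_{-N})(\theta)L_d,
\label{eq:id1}\\
P_{m,d}&=(1-t)P_{m,d-1}+\frac{(n-2)!}{m!}
\Bigl(1-\psi_m+\frac mN(1-\psi_{-N})\Bigr)(\theta)L_d,\label{eq:id2}\\
P_{m,d}&=P_{m,d-1}+\binom{n-1}NA-tP_{m+1,d-2}.\label{eq:id3}
\end{align}
\end{lem}
\begin{proof}
Subtracting \eqref{eq:recd} from \eqref{eq:recm} gives
\begin{equation}\label{eq:diff}
P_{m,d-1}-P_{m-1,d}=\frac{(n-2)!}{(m-1)!}
\Bigl(\frac1{(\theta+m-1)(\theta+m)}-\frac1{(d-\theta)(N-\theta)}\Bigr)L_N.
\end{equation}
Replace $(m,d)$ by $(m+1,d-1)$, multiply by $t$ and use \eqref{eq:L}. This is
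\eqref{eq:id1}.

For a simple matroid and an element $e$ that is not a coloop, Braden and
Vysogorets~\cite[Theorem~2.8]{BV} proved that
\[
P_M=P_{M\setminus e}-tP_{M/e}
+\sum_F\operatorname{top}(M/(F\cup e))\,t^{(\rk M-\rk F)/2}P_{M|F}.
\]
Here $F$ runs over the flats avoiding $e$ for which $F\cup e$ is a flat, and
$\operatorname{top}$ is the coefficient of $t^{j}$ in rank $2j+1$ and zero in
even rank. For $U_{m,d}$, the coefficient of $t^x$ in the sum is
$\binom{n-1}{d-2x}u(m,2x-1,x-1)$. By \eqref{eq:recd} we obtain
\[
P_{m,d}=P_{m-1,d}-tP_{m,d-1}
+\frac{(n-1)!}{(m-1)!}\frac{L_d}{(\theta+m-1)(\theta+m)}.
\]
Eliminate $P_{m-1,d}$ by \eqref{eq:diff}, and use
\[
1-\psi_m(x)=\frac{m(m+2x-1)}{(x+m-1)(x+m)},\qquad
1-\psi_{-N}(x)=\frac{N(d-2x)}{y(y-1)}.
\]
This gives \eqref{eq:id2}. Adding \eqref{eq:id1} gives \eqref{eq:id3}.
\end{proof}

\subsection{The paving correction}
Write $|H|=N+k(H)$, and call $k(H)$ the \emph{nullity} of the hyperplane $H$.

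\begin{prop}\label{prop:paving}
For $d\ge3$,
\begin{equation}\label{eq:paving}
P_M=P_{m,d}-\binom nNA+\sum_HtP_{k(H)+1,\,d-2}.
\end{equation}
\end{prop}
\begin{proof}
By~\cite[Theorem~1.4]{FNV}, $P_{m,d}-P_M$ is a sum, over the hyperplanes of
positive nullity $k$, of polynomials depending only on $d$ and $k$. Applying
this to $U_{k,d-1}$ with a coloop adjoined identifies the summand as
$P_{k,d}-P_{k,d-1}$. By \eqref{eq:id3} it equals
$\binom{|H|}NA-tP_{k+1,d-2}$, an expression that vanishes for $k=0$. Each
$N$-set lies in exactly one hyperplane, so $\sum_H\binom{|H|}N=\binom nN$.
\end{proof}

\subsection{Normalized coefficients}
Let $d\ge5$ and $1\le x\le D$. Define $\phi_k$ and $V_m$ by
\[
[t^x]\,tP_{k+1,d-2}=\binom{N+k}NA_x\phi_k(x),\qquad
u(m,d,x)=\binom nNA_xV_m(x).
\]
Let $k$ be the nullity of the hyperplane spanned by a uniformly random $N$-set,
and write $\PP$ and $\E$ for its law and expectation. Then
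\begin{equation}\label{eq:Phi}
c_x=\binom nNA_x\Phi(x),\qquad \Phi=G+V_m-1,\qquad G(x)=\E\,\phi_k(x),
\end{equation}
and $\nu(M)=(m+2)\,\E\frac1{(k+1)(k+2)}$. By~\cite{BHMPW}, $\Phi(x)\ge0$.
Recurrence \eqref{eq:recm} becomes
\begin{equation}\label{eq:normrec}
(y+k)\phi_k=k\phi_{k-1}+y\psi_k,\qquad
(y+m)V_m=(m+1)V_{m-1}+(y-1)\sigma_m,
\end{equation}
with $\phi_0=1$ and $V_0=0$.

For a sequence $g=(g_k)_{k\ge0}$, define $f=T_\eta g$ by $f_0=g_0$ and
$(\eta+k)f_k=kf_{k-1}+\eta g_k$. Thus $(\phi_k)=T_y(\psi_k)$ and
$(V_{k-1})=T_{y-1}(\sigma_{k-1})$. For $\eta>0$, the term $f_k$ is a weighted
average of $g_0,\dots,g_k$, in which the indices at most $l$ have total weight
$\prod_{l<j\le k}j/(\eta+j)$. This weight decreases with $\eta$. So if $g$ is
nonincreasing, then $T_\eta g\ge g$ and $T_\eta g$ is nonincreasing in $\eta$;
both assertions reverse if $g$ is nondecreasing. Direct substitution gives,
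for real $\xi\ge1$,
\begin{equation}\label{eq:exact}
T_{\xi+1}\bigl(\psi_k(\xi)\bigr)=\bigl(\psi_k(\xi+1)\bigr),\qquad
T_{\xi}\bigl(\sigma_{k-1}(\xi)\bigr)=\bigl(\sigma_{k-1}(\xi+1)\bigr).
\end{equation}
Finally, put
\[
\mu(x)=\frac{x(x-1)y}{y-2},\qquad \gamma(x)=\frac{2(x-1)(y-1)}{y-2}.
\]

\begin{lem}\label{lem:bounds}
Let $d\ge5$, $m\ge1$ and $1\le x\le D$.
\begin{enumerate}[label=(\roman*),itemsep=2pt]
\item $\psi_k(x)\le\phi_k(x)\le\psi_k(x+1)$ and
$\sigma_m(x+1)\le V_m(x)\le\sigma_m(x)$.
\item For $x\ge2$, the ratio $\phi_k/\mu$ is strictly decreasing in $x$, and
\[
\frac{\mu(x)}{(x+k)(x+k+1)}\le\phi_k(x)\le\frac{\mu(x)}{(x+k-1)(x+k)}.
\]
\item For fixed $x$, $(m+2)(1-V_m(x))-\gamma(x)\to0$ as $m\to\infty$,
uniformly in $d$. Moreover, $(m+2)(1-V_m(2))\le\gamma(2)$.
\end{enumerate}
\end{lem}
\begin{proof}
Since $y\ge x+1$, part (i) follows from \eqref{eq:exact} and monotonicity in
$\eta$. It shows that $\phi_k$ is nondecreasing in $x$, and that $V_m$ is strictly decreasing:
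indeed $V_m(x)>\sigma_m(x+1)$ when $y>x+1$. The definitions give
\[
\phi_k(x)=\frac{\mu(x)}{(k+1)(k+2)}V'_{k+1}(x-1),
\]
where $V'$ is the function $V$ in rank $d-2$. This proves (ii).
By \eqref{eq:normrec}, $(m+2)(1-V_m)$ is $(y-1)/(y-2)$ times the term of
index $m+2$ in $T_{y-2}\bigl(k(1-\sigma_{k-2})\bigr)$. The sequence
$k(1-\sigma_{k-2}(x))$ tends to $2(x-1)$, and is at most $2$ when $x=2$. The
indices at most $l$ have weight at most $(l+1)/(m+3)$. This proves (iii).
\end{proof}

Let $W$ be the number of hyperplanes and
$\Sigma=\sum_H\binom{|H|}{N-2}=(N-1)\binom n{N-1}\nu(M)$. The linear
coefficient of a simple matroid is its number of hyperplanes minus its number
of points~\cite{EPW}. Hence \eqref{eq:paving} and Lemma~\ref{lem:bounds}(iii)
give, for $d\ge5$,
\begin{equation}\label{eq:c1c2}
c_1=W-n,\qquad
\Sigma-\sum_H|H|-(N-2)\binom n{N-1}\le c_2\le\Sigma.
\end{equation}

\section{The sizes of the hyperplanes}\label{sec:count}
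Assume $d\ge5$. The \emph{facets} of a basis $B$ are the $d$ hyperplanes
spanned by the sets $B\setminus b$. Let $\tE$ denote expectation for the
nullity of a random facet of a random basis. Then
\[
\tE f(k)=\zeta^{-1}\,\E[(m+1-k)f(k)],\qquad \zeta=\E(m+1-k).
\]
Two distinct hyperplanes share at most $N-1$ elements, so their nullities sum
to at most $m$. If there is a hyperplane of nullity $K>m/2$, it is unique; we
then put $j=m+1-K$ and $\pi=\PP(k=K)$. Otherwise $\pi=0$. In both cases
\begin{equation}\label{eq:zeta}
\zeta\ge(1-\pi)(m+1)/2.
\end{equation}
The next lemma gives averaged forms of the counting arguments of
Tits~\cite{Tits} and Stanton and Kalbfleisch~\cite{SK}.

\begin{lem}\label{lem:count}
Let $f$ be convex and nonincreasing on $[0,\infty)$.
\begin{enumerate}[label=(\roman*),itemsep=2pt]
\item The nullities of the facets of a basis sum to at most $m$. Hence
\[
\E\bigl[k\,(m+d(m+1-k))\bigr]\le m(m+1),\qquad \PP(k\ge1)\le\frac{m+1}{d+1}.
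\]
\item $\tE f(k)\ge\tE f\bigl(\frac{m-k}{k+2}\bigr)$.
\item If $\pi>0$ and $f\ge0$, then
$\E f(k)\ge\frac{\pi jN}{K+1}f\bigl(\frac{j-1}{K+2}\bigr)$, and
$\frac{j-1}{K+2}\le1$.
\item $(m+2)\Sigma\le(N-1)W^2$.
\end{enumerate}
\end{lem}
\begin{proof}
Two facets of $B$ meet only in elements of $B$, so each of the other $m$
elements lies in at most one facet. Thus $d\,\tE k\le m$, which is the first
inequality in (i). The expression under $\E$ is at least $m(d+1)$ for
$1\le k\le m$, which gives the second.

Fix a hyperplane $H$ of nullity $k$ and an element $b\notin H$. For an
$(N-1)$-subset $S$ of $H$, the hyperplane spanned by $S\cup b$ meets $H$ in
$S$. Fix one of the $m-k$ other elements $b'\notin H$. The sets $S$ for which
this hyperplane contains $b'$ pairwise share at most $N-3$ elements. Their
number is therefore at most
$\binom{|H|}{N-2}/(N-1)=\binom{|H|}{N-1}/(k+2)$. So, for uniformly random $S$,
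the hyperplane spanned by $S\cup b$ has mean nullity at most $(m-k)/(k+2)$.

For (ii), choose two distinct facets of a random basis, condition on the first,
and apply Jensen's inequality to the second. For (iii), apply Jensen's
inequality to the $N$-sets with exactly one element outside the hyperplane of
nullity $K$. These have probability $\pi jN/(K+1)$.

By~\cite{dBE}, each $(N-2)$-subset of $H$ lies in at least $m+2$ other
hyperplanes, and each of these contains at most $N-1$ such subsets. Hence
$(m+2)\binom{|H|}{N-2}\le(N-1)W$. Summing over $H$ gives (iv).
\end{proof}

\begin{lem}\label{lem:dichotomy}
Consider a sequence of paving matroids without coloops in which $m\to\infty$
and $\nu(M)$ is bounded. Along a subsequence, one of the following holds:
\begin{enumerate}[label=(\alph*),itemsep=2pt]
\item $\liminf m\,\E\bigl[\frac{\mathbf 1_{k>l}}{(k+1)(k+2)}\bigr]\ge1$ for
every fixed $l$;
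\item $N$ is constant and $\liminf m\,\PP(k=0)\ge2N$.
\end{enumerate}
\end{lem}
\begin{proof}
Suppose first that $\pi$ stays away from zero. Lemma~\ref{lem:count}(iii) gives
$\nu(M)\ge\pi jN/6$, so $j$ and $N$ are bounded and $\pi\to1$. There is no
coloop, so $j\ge2$. The same lemma with $f(k)=\max\{1-k,0\}$ gives (b).

Otherwise we may assume $\pi\to0$. By \eqref{eq:zeta},
$\tE(k+2)^{-2}=O(1/m)$. Thus $v=\tE(k+2)^{-1}$ is $O(m^{-1/2})$, and the event
$k\le l$ has probability $O(1/m)$ under $\tE$. Jensen's inequality and
Lemma~\ref{lem:count}(ii), with $f(k)=-k$, give
\[
1/v\le\tE(k+2)\le(m+2)v+1.
\]
Hence $v\ge(1-o(1))m^{-1/2}$ and $\tE k=O(\sqrt m)$. It follows that
$\E k\le\pi m+2\,\tE k=o(m)$, so $\zeta\sim m$. Discarding the event $k\le l$
changes $v$ by $O(1/m)$, and the Cauchy--Schwarz inequality gives
$\tE[\mathbf 1_{k>l}(k+2)^{-2}]\ge(1-o(1))/m$. Since
$\E g\ge\zeta\,\tE g/(m+1)$ for $g\ge0$, we obtain (a).
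\end{proof}

\section{Proof of log-concavity and unimodality}\label{sec:lc}
In this section we consider sequences of paving matroids with $n\to\infty$,
$d\ge5$, $m\ge2$ and no coloop, so that $k\le m-1$. We pass to subsequences
freely. For $2\le x\le D-1$, put
\[
\Gamma=\frac{\mu(x+1)}{\mu(x)}=\frac{(x+1)(y-1)(y-2)}{(x-1)y(y-3)}>\frac{x+1}{x-1}.
\]
With $s=y-x-1$, we have $2\le s\le y-3$ and
\[
\frac{A_x^2}{A_{x-1}A_{x+1}}
=\Gamma\,\frac{(s+2)(s+1)}{s(s-1)}\,\frac{(y+1)(y-3)}{(y-1)^2}
\ge\Gamma\,\frac{(y-2)(y+1)}{(y-4)(y-1)}>\Gamma.
\]
So $c_x^2>c_{x-1}c_{x+1}$ follows from
\begin{equation}\label{eq:goal}
\Phi(x)>0,\qquad \Phi(x-1)\Phi(x+1)\le\Gamma\,\Phi(x)^2.
\end{equation}

\subsection{Large indices}
\begin{prop}\label{prop:large}
If $x\to\infty$, then \eqref{eq:goal} eventually holds.
\end{prop}
\begin{proof}
Write $V=V_m$. We first show that, for an absolute constant $\lambda<1$,
\begin{equation}\label{eq:gap}
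1-G(x)\le\lambda V(x)\qquad\text{or}\qquad 1-V(x)\le\lambda G(x).
\end{equation}

Let $m\le500x$. We have
\[
\frac{1-\psi_k(x)}k=\int_0^1v^{x+k-2}\bigl(x-(x-1)v\bigr)\,dv,
\]
so $(1-\psi_k(x))/\bigl(k(m+d(m+1-k))\bigr)$ is log-convex in $k$. Its maximum
on $[1,m-1]$ is at an endpoint. Lemmas~\ref{lem:bounds}(i)
and~\ref{lem:count}(i), with $d\ge2x$, now give
\[
\frac{1-G(x)}{V(x)}\le(1+o(1))
\max\Bigl\{\frac{(x+m)^2}{mx^2},\ \frac{m+2x}{m+4x}\Bigr\}
\le\frac{502}{504}+o(1).
\]
For the last step, the first entry is convex in $m$, and is at most
$\frac12+o(1)$ at $m=2$ and at $m=500x$.

Let $m\ge500x$. Then $1-V(x)\le1-\sigma_m(x+1)\le2x/m$, so it suffices to show
$G(x)\ge3x/m$. One of $k$ and $(m-k)/(k+2)$ is at most $\sqrt m$. Thus
Lemma~\ref{lem:count}(ii) gives
\[
2\,\tE\psi_k(x)\ge\psi_{\sqrt m}(x)\ge\tfrac14\min\{1,(x-1)^2/m\}.
\]
If $\pi\le9/10$, then \eqref{eq:zeta} yields
$G(x)\ge\frac1{160}\min\{1,(x-1)^2/m\}\ge3x/m$. If $\pi>9/10$, then
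Lemma~\ref{lem:count}(iii) yields
$G(x)\ge\frac9{10}\cdot\frac{2N}m\cdot\frac{x-1}{x+1}\ge3x/m$. This proves
\eqref{eq:gap}.

Next, \eqref{eq:normrec} extends $\phi_k$ and $V$ holomorphically to the disc
$|z-x|\le x/4$, with $y=d-z$. We claim that on this disc each of
$|\phi_k|$, $|1-\phi_k|$, $|V|$ and $|1-V|$ is at most an absolute constant times its
value at $x$. For $\eta\in\{y,y-1\}$ we have $\Re\eta\ge3x/4$ and
$|\eta|\le2\Re\eta$, so $|T_\eta g|\le2\,T_{\Re\eta}|g|$ by induction. The
explicit formulas give, uniformly in $l$,
\begin{align*}
|\psi_l(z)|&=O(\psi_l(x/2)),& |1-\psi_l(z)|&=O(1-\psi_l(x+1)),\\
|1-\sigma_l(z)|&=O(1-\sigma_l(x/2)),& |\sigma_l(z)|&=O(\sigma_l(x+1)).
\end{align*}
The majorants on the right are nondecreasing in $l$, so averaging does not
increase them. By \eqref{eq:exact} and monotonicity in $\eta$, averaging those
on the left gives at most their values at $x/2+1\le x$. The claim now follows
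from Lemma~\ref{lem:bounds}(i).

Since $\Phi=V-(1-G)=G-(1-V)$, the claim and \eqref{eq:gap} show that
$\Phi(x)>0$ and that $|\Phi(z)|=O(\Phi(x))$ on the disc. Cauchy's estimate for
the second derivative gives
$\Phi(x-1)+\Phi(x+1)\le(2+O(x^{-2}))\Phi(x)$. As $\Gamma>1+2/x$, the
arithmetic--geometric mean inequality proves \eqref{eq:goal}.
\end{proof}

\subsection{Bounded indices}
\begin{prop}\label{prop:bounded}
Let $x\ge2$ be fixed. If $x\ge3$, or if $\nu(M)\to\infty$, then \eqref{eq:goal}
eventually holds.
\end{prop}
\begin{proof}
If $m$ is constant, then $d\to\infty$ and $\PP(k\ge1)\to0$. So
$\Phi\to\sigma_m$ at $x-1,x,x+1$, and
\[
\frac{\sigma_m(x-1)\sigma_m(x+1)}{\sigma_m(x)^2}
=1+\frac2{(x+m-2)(x+m+1)}<\frac{x+1}{x-1}.
\]

Now let $m\to\infty$, with $d$ constant or tending to infinity. Put
\[
\Lambda[f]=2f(x)-f(x-1)-f(x+1)/\Gamma.
\]
By the arithmetic--geometric mean inequality, it suffices to show
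$\Lambda[\Phi]>0$. Let $w(k)=(k+1)(k+2)\Lambda[\phi_k]$. We use
Lemma~\ref{lem:bounds}, together with $\phi_k(1)=1/\binom{N+k}N$. For constant
$d$, the sequence $w(k)$ is positive and tends to
$\Lambda[\mu]=\mu(x)-\mu(x-1)>0$. For $d\to\infty$, it converges uniformly to
the analogous sequence formed from $\psi_k$, which has the same two properties.
Thus $w$ is bounded below by a positive constant, and
\[
(m+2)\Lambda[\Phi]=(m+2)\,\E\frac{w(k)}{(k+1)(k+2)}-\Lambda[\gamma]+o(1).
\]
This is eventually positive if $\nu(M)\to\infty$. Otherwise $x\ge3$ and
Lemma~\ref{lem:dichotomy} applies. The right side is then at least
$\Lambda[\mu-\gamma]-o(1)$ in case (a), and at least $\Lambda[2N-\gamma]-o(1)$
in case (b).

In case (a), write $\mu-\gamma=\mu p$, where $p(x)=1-\frac2x+\frac2{xy}$. We
have
\[
0\le p(x-1)\le p(x),\qquad p(x+1)\le p(x)+\frac2{x(x+1)},\qquad
\frac{\mu(x-1)}{\mu(x)}\le\frac{x-2}x.
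\]
Since $p(x)\ge1/3$, these give
\[
\frac{\Lambda[\mu-\gamma]}{\mu(x)}\ge\frac2x\Bigl(p(x)-\frac1{x+1}\Bigr)\ge\frac1{6x}.
\]
In case (b), $d$ is constant and $2N-\gamma=2y-2(x-1)/(y-2)$ is positive and
concave on $[1,D]$. Since $\Gamma>1$, we get $\Lambda[2N-\gamma]>0$.
\end{proof}

\subsection{The first two nonconstant coefficients}
\begin{prop}\label{prop:first}
Eventually $c_1^2>c_2$, and also $c_2>c_1$ if $d\ge7$.
\end{prop}
\begin{proof}
If $m$ is constant, then $\Phi\to\sigma_m$ at $1$ and $2$. Hence
$c_1\sim\binom nN\ge\binom n3$, while $c_2/c_1$ has order $n^2$. Both assertions
follow, so let $m\to\infty$.

If $m+2\ge5N$, then \eqref{eq:c1c2} and Lemma~\ref{lem:count}(iv) give
$W^2\ge5\Sigma\ge5c_2$. Also $W/n\to\infty$, because $\Sigma\ge\binom n{N-1}$.
Hence $c_1^2>c_2$. If $m+2<5N$, every basis has a facet of nullity at most
$4$. Such a hyperplane is a facet of at most $n^5$ bases, and there are at
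least $\binom nN/n$ bases. So $W\ge\binom nN/n^6$, whereas
$c_2\le n^2\binom nN$. Here $\binom nN$ grows faster than any power of $n$, and
again $c_1^2>c_2$.

Let $N\ge6$, and put
\[
\varepsilon_k=\frac{(N-1)(N+k+1)}{\binom{N+k}{N-2}}
=\frac{(k+2)!\,(N+k+1)}{N(N+1)\cdots(N+k)}.
\]
This decreases in $N$ and in $k$. So $\varepsilon_k\le7/3$, and
$\varepsilon_k\to0$ uniformly in $N$. Writing $\nu=\nu(M)$, we obtain from
\eqref{eq:c1c2}
\[
\frac{c_2-c_1}{\binom n{N-1}}\ge1+5(\nu-1)
-(m+2)\,\E\frac{\varepsilon_k}{(k+1)(k+2)}.
\]
The term subtracted is at most $7\nu/3$, which settles the case $\nu\ge2$. If
$\nu<2$, case (b) of Lemma~\ref{lem:dichotomy} is impossible. By case (a), the
term subtracted is at most $\frac73(\nu-1)+o(1)$. Thus $c_2>c_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lc}]
For $d\le4$ the polynomial has degree at most one. If $M$ has a coloop, then
$P_M=P_{m,d-1}$. If it has none and $m\le1$, then it is uniform. These
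polynomials are real-rooted by~\cite{Zhang} or by
Proposition~\ref{prop:uniform} below.

For the remaining matroids, an infinite family of counterexamples would
contradict one of Propositions~\ref{prop:large}--\ref{prop:first}. So for large
$n$ we have $c_x^2>c_{x-1}c_{x+1}$ for $x=1$ and $3\le x\le D-1$, and also for
$x=2\le D-1$ when $\nu(M)$ is large. The log-concavity inequalities with $x\ge D$ are trivial.
In particular $c_1\ge1=c_0$, which gives unimodality for $d\le6$. For $d\ge7$
we have $c_0\le c_1<c_2$, and $c_2,\dots,c_D$ is log-concave without internal
zeros. Hence $P_M$ is unimodal.
\end{proof}

\section{Real zeros}\label{sec:rr}
\subsection{Interlacing for uniform matroids}
Let $\R$ be the set of nonzero real-rooted polynomials with nonnegative
coefficients. For $f\in\R$, let $z_1(f)\le z_2(f)\le\cdots$ be the absolute
values of its zeros, followed by infinitely many copies of $\infty$. Write
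$f\preceq g$ if $z_i(g)\le z_i(f)$ for all $i$. Suppose $f\in\R$ and $f(0)=0$.
Since $\theta f/f$ is nondecreasing between its poles,
\begin{equation}\label{eq:euler}
(\beta-\theta)f\preceq(\beta'-\theta)f\preceq f
\preceq(\theta+\alpha')f\preceq(\theta+\alpha)f,\qquad
f\preceq t(\beta-\theta)f,
\end{equation}
for $\deg f\le\beta\le\beta'$ and $-1\le\alpha\le\alpha'$. All these
polynomials lie in $\R$, provided they are nonzero.

Let $F\in\R$ have simple zeros, with $F(0)=0$. Let $\K(F)$ consist of $0$ and
all $f$ with $F\preceq f\preceq tF$. For a negative zero $r$ of $F$, put
$\av f_r=f(r)/(\theta F)(r)$. The usual partial fraction criterion for
interlacing says that $f\in\K(F)$ if and only if
\begin{equation}\label{eq:cone}
\frac fF=\alpha+\beta t+\sum_r\av f_r\frac t{t-r},\qquad
\alpha,\ \beta,\ \av f_r\ge0.
\end{equation}
Thus $\K(F)$ is a convex cone, and its members satisfy
\begin{equation}\label{eq:wronsk}
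F\,\theta f-f\,\theta F\le0\qquad(t<0).
\end{equation}
If $f$ has nonnegative coefficients, $f(0)=0$ and $\deg f\le\deg F+1$, then
the conditions $\av f_r\ge0$ alone imply $f\in\K(F)$.

For $N\ge3$, the polynomial
$\sum_{x\ge1}\frac{(N-2-x)!}{(x-1)!(N-2x)!}t^x$ lies in $\R$, being a transform
of the Chebyshev polynomial of the first kind of degree $N-2$. Multiplying its
coefficients by $1/(x+l)!$ and $1/(l'-x)!$, for integers $l\ge0$ and
$l'\ge N-2$, preserves $\R$ by Laguerre's theorem~\cite{CC}. Together with
\eqref{eq:euler}, this shows that $L_N\in\R$. It also shows that $L_N$ remains in $\R$
after division by any product of distinct factors $\theta+l$ with $l\ge1$ and
$l-\theta$ with $l\ge N-1$, where $l$ is an integer. The zeros of $L_N$ are
simple, because \eqref{eq:L} gives a second-order differential equation
\begin{equation}\label{eq:ode}
\theta(\theta-1)L_N=t(N-2\theta)(N-1-2\theta)L_N
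\end{equation}
without singular points on the negative axis.

\begin{lem}\label{lem:simple}
Let $N\ge4$, let $k\ge0$ be an integer, and let $\alpha\ge k$. Let $g$ be a
product of at most two distinct factors $(l-x)^{-1}$, with integers $l\ge N-1$.
Then the multipliers $g\psi_k$, $(x+\alpha)g\psi_k$ and $x(x-1)g$ send $L_N$
into $\K(L_N)$.
\end{lem}
\begin{proof}
We change one linear factor at a time and apply \eqref{eq:euler}. Omitting the
argument $\theta$, this gives
\[
L_N\preceq gL_N\preceq g\psi_kL_N\preceq(\theta+\alpha)g\psi_kL_N
\preceq\theta(\theta-1)gL_N
\preceq\frac{\theta(\theta-1)L_N}{(N-\theta)(N-1-\theta)}.
\]
By \eqref{eq:L} and two more applications of \eqref{eq:euler}, the last
polynomial equals
\[
t\,\frac{L_{N-2}}{(N-1-\theta)(N-2-\theta)}
\preceq t\,\frac{L_{N-1}}{N-1-\theta}\preceq tL_N.\qedhere
\]
\end{proof}

Put $X_k=\frac{k!}{(N+k)!}\,tP_{k+1,N-1}$. The first recurrence in
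\eqref{eq:normrec}, which is valid for $N\ge2$, reads
\begin{equation}\label{eq:X}
(N+1+k-\theta)X_k=kX_{k-1}+\frac{\psi_k(\theta)}{N-\theta}L_N\qquad(k\ge0).
\end{equation}

\begin{prop}\label{prop:uniform}
For $m\ge1$ and $e\ge2$, we have $tP_{m,e}\in\K(L_e)\cap\K(L_{e+1})$.
\end{prop}
\begin{proof}
For $e=2$, all three polynomials equal $t$. Let $e\ge3$, and argue by induction.
At a negative zero $r$ of $L_e$, which exists only for $e\ge4$, the induction
hypothesis gives $\av{P_{m,e-1}}_r\le0$. Lemma~\ref{lem:simple} shows that
$\psi_m(\theta)L_e$ and $\psi_{1-e}(\theta)L_e$ lie in $\K(L_e)$. Hence
\eqref{eq:id2} gives $\av{P_{m,e}}_r\le0$, and $tP_{m,e}\in\K(L_e)$.

Take $N=e+1$. We now know that $X_k\in\R$ and
$X_k\preceq tL_{N-1}\preceq tL_N$. By Lemma~\ref{lem:simple} and induction on
$k$, the right side of \eqref{eq:X} lies in $\K(L_N)$. Therefore
$L_N\preceq(N+1+k-\theta)X_k\preceq X_k$, and $X_k\in\K(L_N)$.
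\end{proof}

\subsection{A lower bound for the hyperplane terms}
From now on $N\ge6$. Fix a negative zero $-\tau$ of $L_N$, and let $\av f$
refer to this zero. The first two coefficients of $L_N$ show that
\begin{equation}\label{eq:tau}
\sum_\tau\frac1\tau=\binom{N-2}2,
\end{equation}
the sum being over all negative zeros. Write $\I[g]=\av{g(\theta)L_N}$, so that
$\I[1]=0$ and $\I[x]=1$. Put
\[
f_k=\av{X_k},\qquad a=\I\Bigl[\frac1{N-x}\Bigr],\qquad
a'=\I\Bigl[\frac1{N+1-x}\Bigr].
\]
Then $f_0=a-a'$ and $\av A=N!\,f_0$.

For integers $c\ge N$ or $c\le-1$, let $e(c)=c(c-1)\,\I[(c-x)^{-1}]$, and let
$e(0)=0$. Partial fractions and Lemma~\ref{lem:simple} give
\begin{equation}\label{eq:mono}
e(c)-e(c+1)=\I[\psi_{-c}]\ge0.
\end{equation}
For $c\ge N$ or $c\le-2$, apply $(c+1-\theta)^{-1}$ to \eqref{eq:ode} and
evaluate at $-\tau$. This gives
\begin{equation}\label{eq:lommel}
e(c+1)+\tau\kappa(c)e(c)=1+4\tau,\qquad
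\kappa(c)=\frac{(2c-N)(2c-N+1)}{c(c-1)}.
\end{equation}
Combining the two relations, we obtain
\begin{equation}\label{eq:ebounds}
e(c+1)\le\frac{1+4\tau}{1+\tau\kappa(c)}\le e(c).
\end{equation}
Since $\kappa(N)\le2$, we have $e(N)\ge1$. Also \eqref{eq:mono} gives
$(N+1)a'\le(N-1)a$. By \eqref{eq:lommel}, the inequality $e(N+2)\le e(N+1)$
becomes $N(N+1)a\le(N+2)(N+3)a'$. Thus
\begin{equation}\label{eq:a}
a\ge\frac1{N(N-1)},\qquad \frac{2a}{N+1}\le f_0\le\frac{4a}{N+3}.
\end{equation}

\begin{lem}\label{lem:lower}
For $k\ge1$, we have $f_k\ge f_0/\bigl(4(k+1)(k+2)\bigr)$.
\end{lem}
\begin{proof}
Put $I_k=\I[\psi_k/(N-x)]$. Partial fractions and \eqref{eq:mono} give
\[
I_k=\frac{e(N)}{(N+k)(N+k-1)}-\frac{e(1-k)}{N+k-1}+\frac{e(-k)}{N+k}
\ge\frac{e(N)-e(-k)}{(N+k)(N+k-1)}.
\]
Let $\kappa_k=\kappa(-k-1)=\frac{(N+2k+1)(N+2k+2)}{(k+1)(k+2)}$. By
\eqref{eq:ebounds},
\[
e(N)-e(-k)\ge e(N)\frac{\kappa_k-2}{1/\tau+\kappa_k}.
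\]
We have $(k+1)(k+2)(\kappa_k-2)\ge(N+k)(N+k-1)$ and
$\kappa_k\le\kappa_1=(N+3)(N+4)/6$. Using \eqref{eq:tau} and \eqref{eq:a}, we
find
\begin{equation}\label{eq:Ik}
(k+1)(k+2)I_k\ge\frac{6N(N-1)a}{4N^2-8N+30}\ge\frac{(3N-4)a}{2(N+3)}
\ge\frac{3N-4}8f_0.
\end{equation}
The middle inequality is equivalent to $32N^2-79N+60\ge0$.

Now apply \eqref{eq:wronsk} to $X_k\in\K(L_{N-1})$. Since
$L_{N-1}=(N-2\theta)L_N$ and $\I[x(x-1)]\ge0$, it gives
\[
\av{\theta X_k}\ge\bigl(\I[x^2]-N/2\bigr)f_k\ge(1-N/2)f_k.
\]
Hence \eqref{eq:X} implies $(k+3N/2)f_k\ge kf_{k-1}+I_k$. The lemma follows
from \eqref{eq:Ik} by induction on $k$.
\end{proof}

\subsection{An upper bound for the remaining term}
\begin{lem}\label{lem:upper}
If $m+2\ge5N$, then
$\bigl\langle\binom nNA-P_{m,d}\bigr\rangle<5\binom n{N-1}\av A$.
\end{lem}
\begin{proof}
For $m\ge1$ put $Y_m=\frac{(m+1)!}{(m+N)!}P_{m,N}$, $g_m=-\av{Y_m}$ and
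$Z_m=g_m+(m+1)f_m$. By \eqref{eq:id3},
\begin{equation}\label{eq:R}
\Bigl\langle\binom nNA-P_{m,d}\Bigr\rangle
=\binom{n-1}{N-1}\av A\Bigl(1+\frac{Z_m}{Nf_0}\Bigr).
\end{equation}
We bound $Z_m$ by induction on $m$.

At $-\tau$ we have $2\theta L_{N+1}=(N+1)L_{N+1}$. Moreover $\av{L_{N+1}}>0$,
by \eqref{eq:euler} and simplicity of the zeros. So \eqref{eq:wronsk}, applied
to $tY_m\in\K(L_{N+1})$, gives $\av{(N+1-2\theta)(tY_m)}\ge0$. With
\eqref{eq:id1} and $\I[\psi_m],\I[\psi_{-N}]\ge0$, this yields
\[
\av{(N-1-2\theta)Y_m}\le0,\qquad
(m+1)\av{(N+1-2\theta)X_m}\ge-\I[\psi_{-N}].
\]
Let $m\ge2$. Insert these inequalities into \eqref{eq:X} and into the following
form of \eqref{eq:recm}:
\[
(m+N-\theta)Y_m=(m+1)Y_{m-1}+\frac{(N-2\theta)\sigma_m(\theta)}{N-\theta}L_N.
\]
Add the results, using $(m+1)\psi_m-(N-2x)\sigma_m=m+1-(m+N-1)\sigma_m$. We get
\[
\Bigl(m+\frac{N+1}2\Bigr)Z_m-(m+1)Z_{m-1}
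\le(m+1)a-(m+N-1)\,\I\Bigl[\frac{\sigma_m}{N-x}\Bigr]+\frac12\I[\psi_{-N}].
\]
Here $\I[\psi_{-N}]=N(N+1)f_0-2Na$ by \eqref{eq:mono}. The identity
\[
\sigma_m=1-\frac{2(x-1)}{m-1}+\frac{(2x+3m-1)\psi_m}{m-1}
\]
and Lemma~\ref{lem:simple} give
$\I[\sigma_m/(N-x)]\ge a-2(N-1)a/(m-1)$. Hence, by \eqref{eq:a} and
$m+2\le4(m-1)$,
\begin{align*}
\Bigl(m+\frac{N+1}2\Bigr)Z_m-(m+1)Z_{m-1}
&\le\frac{N(N+1)}2f_0+\frac{2N(N-1)a}{m-1}\\
&\le N(N+1)f_0\Bigl(\frac12+\frac{4(N-1)}{m+2}\Bigr).
\end{align*}
The sequence
\[
\overline Z_m=N(N+1)f_0\Bigl(\frac1{N-1}+\frac{8(N-1)}{(N-3)(m+2)}\Bigr)
\]
satisfies the last bound with equality.

For the initial value, apply \eqref{eq:cone} with $F=L_N$ to $tY_1$ and to
$X_1$. It gives
\[
g_1\le\Bigl(\frac{tY_1}{L_N}\Bigr)'(0)=\frac{4(N-2)}{(N+1)N(N-1)}\le4a,\qquad
f_1\le\lim_{t\to\infty}\frac{X_1}{L_N}\le\frac4{N^2}\le4a.
\]
So $Z_1\le12a\le\overline Z_1$ by \eqref{eq:a}, and $Z_m\le\overline Z_m$ for
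all $m\ge1$.

Finally, $\binom n{N-1}=\binom{n-1}{N-1}\bigl(1+\frac{N-1}{m+2}\bigr)$. In
view of \eqref{eq:R}, it remains to check that
\[
\frac{2N}{N-1}+\frac{(N-1)(3N+23)}{(N-3)(m+2)}<5.
\]
For $N\ge6$ and $m+2\ge5N$, the left side is at most
$\frac{12}5+\frac53\cdot\frac{41}{30}<5$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rr}]
Either hypothesis implies $m+2\ge5N$. The hyperplane $H$ contributes
$\binom{|H|}NN!\,f_{k(H)}$ to $\av{P_M}$ in \eqref{eq:paving}. By
Lemma~\ref{lem:lower}, the total contribution is at least
$\frac{\nu(M)}{4N}\binom n{N-1}\av A$. It is also at least $\av A$ times the
number of hyperplanes of size $N$. So Lemma~\ref{lem:upper} gives $\av{P_M}>0$
at each of the $D-1$ negative zeros of $L_N$.

Thus $P_M$ alternates in sign at these points, and has a zero between any two
consecutive ones. We may write
\[
P_M(t)=(1+bt+ct^2)\prod_{i=1}^{D-2}(1+t/z_i),\qquad z_i>0,
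\]
where $s=\sum1/z_i\le\binom{N-2}2$ by \eqref{eq:tau}. We have $n\ge6N-1\ge35$.
Lemma~\ref{lem:count}(iv) gives $W^2\ge5\Sigma\ge25\binom n5\ge n^4$, while
$n+s\le n^2/10$. Hence $b=W-n-s\ge9W/10$. In particular $b>0$, so
$c\le c_2\le\Sigma\le W^2/5$. Therefore $b^2>4c$, and all zeros are real. They
are negative because the coefficients are nonnegative and $c_0=1$.
\end{proof}

\begin{coro}\label{cor:real}
There is an absolute constant $C$ with the following property. If $M$ is a
paving matroid representable over $\mathbb R$, with $d\ge7$ and $n\ge Cd$, and
every hyperplane omits at least $C$ elements, then $P_M(t)$ is real-rooted.
\end{coro}
\begin{proof}
Beck~\cite{Beck} proved that $v$ points in the real plane, with at most $v-l$
on a line, span at least $c\,vl$ lines, where $c>0$ is absolute. Apply this to
$M/S$ for a random $(d-3)$-set $S$. We may take $l\ge m/2$ unless $S$ lies in a
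hyperplane of nullity greater than $m/2$. If such a hyperplane exists and
omits $j\ge C$ elements, then $S$ lies outside it with probability at least
$\frac12\min\{1,j(d-3)/n\}$. Hence
$\nu(M)\ge\frac{cm}4\min\{1,C(d-3)/n\}$, which exceeds $20(d-1)$ for large $C$.
\end{proof}

\section{Realizability of the exceptional cases}\label{sec:obs}
\begin{proof}[Proof of Theorem~\ref{thm:obs}]
Fix $\epsilon>0$, and take families witnessing that $(d,\rho)$ is attainable.
Their number of members is asymptotic to $(n/h)^N$, which is much larger than
$n$. Discard a proportion $(\epsilon+o(1))/n$ of the members. The remaining
members and the uncovered $N$-sets are the hyperplanes of a paving matroid $M$
of rank $d$, with $\PP(k=0)\sim\epsilon/n$ and $\nu(M)\to\rho+\epsilon/2$. By
\eqref{eq:Phi} and Lemma~\ref{lem:bounds},
\begin{equation}\label{eq:limit}
n\binom nN^{-1}P_M\longrightarrow(\epsilon+\rho\mu-\gamma)(\theta)A
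\qquad(n\to\infty).
\end{equation}
Nonreal zeros and strict failures of log-concavity pass from the limit to $P_M$
for large $n$. So it suffices to choose $\epsilon$ suitably.

Put
\[
F_d(t)=d^2A(t/d^2),\qquad Q_d=(\rho\mu-\gamma)(\theta)F_d,\qquad
F(t)=\sum_{x\ge1}\frac{t^x}{x!\,(x-1)!}.
\]
The coefficient of $t^x$ in $F_d$ is $1+O(x^2/d)$ times that in $F$, and
$\theta(\theta-1)F=tF$. Hence, uniformly on compact sets,
\[
F_d=F+O(1/d),\qquad Q_d=\rho\,tF-2(\theta-1)F+O(\rho/d).
\]
The function $F(-\tau)=-\sqrt\tau J_1(2\sqrt\tau)$ is a Bessel function. Its
negative zero $r$ nearest the origin is simple, and $(\theta F)(r)>0$. The
corresponding zero of $F_d$ is $r_d=r+O(1/d)$. Therefore
\[
Q_d(r_d)=-2(\theta F)(r)+O(\rho/d)<0
\]
if $d$ is large and $\rho\le cd$ for a small absolute constant $c$.

On $(r_d,0)$ we have $F_d<0$. Near $0$, the polynomial $Q_d$ is asymptotic to
a positive multiple of $t^2$, because $\mu(1)=\gamma(1)=0$ and
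$\rho\mu(2)>\gamma(2)$. So $-Q_d/F_d$ tends to $-\infty$ at $r_d$, and tends to
$0$ through positive values at $0$. Let $\epsilon_0>0$ be its maximum on
$(r_d,0)$. Then $Q_d+\epsilon_0F_d$ has a zero in this interval, whereas
$Q_d+\epsilon F_d$ has none for $\epsilon>\epsilon_0$. By continuity of zeros,
the limit in \eqref{eq:limit} has nonreal zeros when $\epsilon$ is slightly
larger than $\epsilon_0$.

Finally, let $b=2\rho-2\in[0,1/5]$ and $\epsilon=3/10$. Up to $O(1/d)$, the
coefficients of $t$, $t^2$ and $t^3$ in $Q_d+\epsilon F_d$ are
\[
\epsilon,\qquad\frac{\epsilon+b}2,\qquad\frac{\epsilon+2+3b}{12}.
\]
The convex function $3(\epsilon+b)^2-\epsilon(\epsilon+2+3b)$ equals $-21/50$
at $b=0$ and $-3/25$ at $b=1/5$. Thus log-concavity fails at index two when $d$
is large.
\end{proof}

\end{document}
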